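\documentclass[twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\begin{document}
\title{Displacement- and frequency-noise-free interferometer in prism
configuration with cancellation of surface deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 3-D displacement- and frequency-noise-free interferometer (DFI) on an
octahedron cancels the rigid motion of its optics. It does not cancel the
deformation of its beamsplitters, because each is sensed at two different beam
footprints. This paper presents a DFI with one footprint on every optic. It
consists of three Mach-Zehnder interferometers closed into a resonant ring on a
triangular prism. For thin optics and to first order, its output is free from
arbitrary deformations of all nine optics and from laser frequency and
intensity noise. The $f^2$ response to gravitational waves is retained and
resonantly amplified. At equal size and injected power, the sky-averaged
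shot-noise sensitivity is better than that of the octahedron by the factor
$0.128/T$ within the ring bandwidth, where $T\ll1$ is the mirror transmittance.
It is also proved that no non-planar interferometer with fewer than nine beam
spots can have this immunity. All results are analytic.
\end{abstract}

\maketitle

A gravitational wave changes the travel time of light between test masses, and
a laser interferometer records the change as a phase. The same phase is also
changed by any motion of the reflecting surfaces. Seismic noise and radiation
pressure move an optic mostly as a whole. Thermal noise bends its surface, and
the coating part of this noise is uncorrelated from point to point
\cite{Lovelace,OShaughnessy}. The wave acts along the whole light path, while
these noises act only at the optics. Kawamura and Chen showed that this
difference allows signal combinations free from both displacement noise and
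laser noise \cite{KC,CK}. Chen {\it et al.} then found a 3-D configuration of
four Mach-Zehnder interferometers (MZIs) on an octahedron, with a response
proportional to $f^2$ at low frequencies \cite{Chen}. After a partial test
\cite{Sato}, Kokeyama {\it et al.} operated the full configuration and
suppressed simulated mirror and beamsplitter displacements by up to 40 dB
\cite{Kokeyama}.

The DFI has since been adapted to spacecraft \cite{Wang}, to neutrons
\cite{neutron} and to light with orbital angular momentum \cite{OAM}. Several
designs use cavities. The resonant speed meter \cite{speed} separates the
signal from displacement noise at particular frequencies. Tarabrin and
Vyatchanin obtained an amplified $f^2$ response by assuming that several optics
are rigidly joined on common platforms \cite{TV}. Gefen {\it et al.} introduced
a triangular cavity with six inputs, and named the suppression of laser noise
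as its main open problem \cite{Gefen}. To the author's knowledge, no earlier
DFI that is free from laser noise has been shown to cancel arbitrary
deformations of all its optics.

This paper gives such a DFI and proves that it uses the fewest beam spots
possible in three dimensions. It needs no rigid platform and has resonant gain.
The use of counterpropagating beams with mirrors at the midpoints of the arms
is taken from Ref.~\cite{Chen}. Pumping a ring in both directions at three
places follows Ref.~\cite{Gefen}.

The following model is used throughout. Light is a scalar paraxial wave of
angular frequency $\omega$, and all fluctuations are kept to first order. They
have time dependence $e^{-i\Omega t}$, and $K=\Omega/c$. An optic is a thin
film. At each point $\bm s$ it has a reflection coefficient for each side and
one transmission coefficient. These may fluctuate arbitrarily, but they are the
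same for a ray and for its reverse. A normal displacement $\zeta(\bm s,t)$, for
instance, multiplies the two reflection coefficients by
$\exp[\pm2i(\omega/c)\zeta\cos\alpha]$, where $\alpha$ is the angle of
incidence. The time for light to cross a beam spot is neglected, and so are
optical frequency differences relative to $\omega$.

Let $u(\bm s)$ be the normalized static field on an optic, and call
$I=|u|^2$ its footprint. Projection onto the outgoing static mode shows that
the beam senses the average of each fluctuation with weight $I$. In particular,
it senses the displacement
\begin{equation}
x(t)=\int I(\bm s)\,\zeta(\bm s,t)\,d^2s .
\label{foot}
\end{equation}
The remaining scattered light is orthogonal to the carrier. It stays orthogonal
under static propagation, so it gives no first-order signal on a detector that
collects the whole beam.

Consider first the octahedron, with edge $L_{\rm o}$ and output
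$(\phi_1-\phi_3)-(\phi_2-\phi_4)$ \cite{Kokeyama}. The counterpropagating pair
$(1,3)$ senses the beamsplitters $A$ and $B$ through the averages $x_{A1}$ and
$x_{B1}$. The pair $(2,4)$ senses them through $x_{A2}$ and $x_{B2}$. In each
MZI the first beamsplitter enters with the delay $2L_{\rm o}/c$ and the second
with no delay. The output therefore contains a term proportional to
\begin{equation}
(1-e^{2iKL_{\rm o}})\bigl[(x_{B1}-x_{A1})-(x_{B2}-x_{A2})\bigr].
\label{octres}
\end{equation}
This vanishes for every deformation only if the two footprints on each
beamsplitter are identical.

For round beams they are not identical. The four edges leave $A$ along
$(\pm\frac12,\pm\frac12,-\frac1{\sqrt2})$, and the beamsplitter normal is
$(1,0,0)$. Hence $\alpha=60^\circ$, and each footprint is an ellipse with axis
ratio 2. The two long axes $\bm d_1,\bm d_2$ satisfy
$\bm d_1\cdot\bm d_2=1/3$. For concentric Gaussian beams of equal radius the
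footprints have covariances $\Sigma_i=\sigma^2(1+3\bm d_i\bm d_i^{T})$. Then
$\det(2\Sigma_i)=16\sigma^4$ and $\det(\Sigma_1+\Sigma_2)=24\sigma^4$, and
$\int I_iI_j=[2\pi\sqrt{\det(\Sigma_i+\Sigma_j)}]^{-1}$. For spatially
uncorrelated noise this gives
\begin{equation}
\frac{\langle(x_{A1}-x_{A2})^2\rangle}{\langle x_{A1}^2\rangle}
=\frac{\int(I_1-I_2)^2}{\int I_1^2}
=2-2\sqrt{\tfrac23}\simeq0.367 .
\end{equation}
Subtracting the second pair from the first thus lowers this noise by only
4.4 dB, even with perfectly matched gains. Astigmatic beams could bring the
footprints closer, but the cancellation would be only as good as the match
between two separately shaped profiles.

\begin{figure}
\begin{center}
\setlength{\unitlength}{1pt}
\begin{picture}(220,90)(0,-5)
\multiput(20,10)(60,0){3}{\line(1,1){60}}
\multiput(20,70)(60,0){3}{\line(1,-1){60}}
\linethickness{1.5pt}
\multiput(41,40)(60,0){3}{\line(1,0){18}}
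\multiput(13,70)(60,0){4}{\line(1,0){14}}
\multiput(13,10)(60,0){4}{\line(1,0){14}}
\put(14,75){$C_2$}\put(74,75){$C_0$}\put(134,75){$C_1$}\put(194,75){$C_2$}
\put(14,-2){$D_2$}\put(74,-2){$D_0$}\put(134,-2){$D_1$}\put(194,-2){$D_2$}
\put(44,53){$A_0$}\put(104,53){$A_1$}\put(164,53){$A_2$}
\end{picture}
\caption{The side faces of the prism, unrolled. The left and right edges are
the same edge. The beams run along the face diagonals in both directions. Each
segment between a mirror and a beamsplitter has length $L$.}
\label{prism}
\end{center}
\end{figure}

The new configuration is shown in Fig.~\ref{prism}. Indices $j$ are taken
modulo 3. Put $\bm\rho_j=(\cos\frac{2\pi j}{3},\sin\frac{2\pi j}{3},0)$ and
$\bm\tau_j=\bm z\times\bm\rho_j$, where $\bm z$ is the vertical unit vector.
Three 50/50 beamsplitters with normal $\bm z$ and six mirrors are placed at
\begin{equation}
\bm A_j=\frac{a}{\sqrt3}\bm\rho_j,\qquad
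\bm C_j,\bm D_j=\bm A_j+a\bm\tau_j\pm b\bm z .
\end{equation}
Since $\bm A_j+a\bm\tau_j=\bm A_{j+1}-a\bm\tau_{j+1}$, the mirrors are the
corners of a prism of volume $V=2\sqrt3\,a^2b$. The beamsplitters are the
centers of its side faces. The paths $A_jC_jA_{j+1}$ and $A_jD_jA_{j+1}$ are
the arms of MZI$_j$, and every segment has length $L=\sqrt{a^2+b^2}$. The
outputs of each MZI feed the arms of the next, so the three form a ring. Each
mirror has power transmittance $T$ and amplitude reflectivity $r=\sqrt{1-T}$.

The mirrors are curved so that the ring has a stable transverse mode, and the
lower half is the mirror image of the upper half. The upper and lower beams
then have the same field on each beamsplitter. By reciprocity the backward mode
is the complex conjugate of the forward mode. All the light on a given optic
therefore has a single footprint. This footprint need not be round or centered,
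and it may differ from optic to optic.

Write the amplitudes in the upper and lower arms as a two-component vector, and
bias every MZI to mid-fringe. Apart from common phases, a beamsplitter acts as
$B$ and a pair of mirrors as $rZ$ in either direction, where
\begin{equation}
B=e^{-i\pi\sigma_x/4},\qquad Z=e^{-i\pi\sigma_z/4},
\end{equation}
and $\sigma_{x,y,z}$ are the Pauli matrices. The diagonal entries of $B$
describe reflection. The matrix $U=ZB$ has trace 1 and determinant 1. Hence
$U^2=U-1$ and
\begin{equation}
U^3=-1 .
\label{scalar}
\end{equation}
One round trip thus multiplies any field by a scalar. At resonance this scalar,
with the common phases included, is $r^3$.

Six lasers of power $P/6$ are matched to the mode and tuned to six different
longitudinal resonances. They are separated by frequency before detection.
Laser $(j,+)$ enters through $C_{j-1}$, travels toward $A_j$, and is detected
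behind $C_{j+1}$ and $D_{j+1}$. Laser $(j,-)$ enters through $C_{j+1}$, travels
toward $A_{j+1}$, and is detected behind $C_{j-1}$ and $D_{j-1}$. The mean
power of each laser on its two detectors together is
\begin{equation}
P_{\rm out}=\frac P6\,\frac{T^2r^2}{(1-r^3)^2}.
\end{equation}
Let $y_j^\pm$ be the upper minus the lower detected power, divided by
$P_{\rm out}$. The DFI signal is
\begin{equation}
Y=\sum_{j=0}^2\,(y_j^+-y_j^-).
\label{Y}
\end{equation}

Laser noise is absent from each $y_j^\pm$ separately. Let
$|\pm\rangle=(1,\pm1)^T/\sqrt2$. The injected vector $(1,0)^T$ reaches the
detection mirrors as $BZB(1,0)^T=-i|+\rangle$. By Eq.~(\ref{scalar}), further
round trips only add delayed multiples of $|+\rangle$. The two detected powers
are therefore equal at all times, whatever the amplitude and phase of the input
may be.

Each channel senses the phase of just one MZI. A small phase difference $\phi$
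between the arms acts as $1+i\phi\sigma_z/2$. Let $W$ be the product of the
matrices $B$ and $Z$ between that place and the detection mirrors. The detected
vector is then proportional to $|+\rangle+\kappa|-\rangle$, with
\begin{equation}
\kappa=\frac{i\phi}{2}\langle-|W\sigma_zW^{-1}|+\rangle ,
\qquad y=2\,{\rm Re}\,\kappa .
\end{equation}
Because $Z$ commutes with $\sigma_z$, there are three cases. In the detection
MZI, $W\sigma_zW^{-1}=\sigma_z$ and $\kappa$ is imaginary. In the injection
MZI, $BZB\,\sigma_z(BZB)^{-1}=\sigma_x$ and $\kappa=0$. In MZI$_j$, which lies
between them, $B\sigma_zB^{-1}=-\sigma_y$ and $\kappa=-\phi/2$. A phase common
to both arms is a scalar and gives no signal. Each further round trip
multiplies $\kappa$ by the real number $r^3$ and delays it by $6L/c$. The sum
over round trips is
\begin{equation}
y_j^\pm=-\frac{e^{2iKL}}{1-r^3e^{6iKL}}\,\phi_j^\pm .
\label{io}
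\end{equation}
Here $\phi_j^\pm(t)$ is the upper minus the lower phase gained in one passage
through MZI$_j$, for light that meets its mirrors at time $t$. So $Y$ is a
filtered copy of $\Phi=\sum_j(\phi_j^+-\phi_j^-)$.

The cancellation of deformations can now be seen directly. By
Eq.~(\ref{foot}), the mirrors of MZI$_j$ produce one phase difference $m_j(t)$,
which is the same in both directions. Beamsplitter $A_j$ multiplies its two
reflection coefficients by $e^{\pm i\chi_j(t)}$, again in both directions. This
replaces $B$ by $e^{i\chi_j\sigma_z/2}Be^{i\chi_j\sigma_z/2}$, so it adds
$\chi_j$ to the MZIs on both sides of $A_j$. Hence
\begin{align}
\phi_j^+&=e^{iKL}\chi_j+m_j+e^{-iKL}\chi_{j+1},\\
\phi_j^-&=e^{iKL}\chi_{j+1}+m_j+e^{-iKL}\chi_j .
\end{align}
The mirror terms drop out of each difference. The beamsplitter terms leave
$2i\sin(KL)(\chi_j-\chi_{j+1})$, which sums to zero around the ring. Thus $Y$
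is free from every deformation of every optic, at all frequencies. This
includes translation, tilt with miscentered beams, and thermal motion of the
surface. The nine optics include the input and output couplers. Anything
outside the ring shifts only the phase of an input or of a detected beam, and
neither affects $Y$.

The same holds for all the other fluctuations that the model allows, such as
those of the loss, the transmittance and the splitting ratio. Let $\delta M_i$
collect the footprint averages of these fluctuations on the mirror pair $i$,
and let $\delta B_i$ collect those on $A_i$. They are the same for both
directions. Starting at its input, channel $(j,+)$ meets the elements in the
cyclic order
\begin{equation*}
M_{j-1},\ B_j,\ M_j,\ B_{j+1},\ M_{j+1},\ B_{j+2},
\end{equation*}
and channel $(j,-)$ meets them in the order
\begin{equation*}
M_{j+1},\ B_{j+1},\ M_j,\ B_j,\ M_{j-1},\ B_{j-1}.
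\end{equation*}
The static matrices and delays are the same in all six lists. There are
therefore linear filters $G_n$ and $H_n$, with $n$ taken modulo 3, such that
\begin{align}
\delta y_j^+&=\sum_i\bigl(G_{i-j}[\delta M_i]+H_{i-j}[\delta B_i]\bigr),\\
\delta y_j^-&=\sum_i\bigl(G_{j-i}[\delta M_i]+H_{j+1-i}[\delta B_i]\bigr).
\end{align}
In the sum over $j$, each filter acts once on each fluctuation in both lines.
Hence $\delta Y=0$. The cause of the motion plays no part in this argument, so
radiation pressure noise is canceled as well.

A gravitational wave is not canceled. Take
$h_{pq}=h\,e_{pq}\exp[-i\Omega t+iK\bm k\cdot\bm x]$, where $\bm k$ is a unit
vector and $e$ is transverse and traceless with $e_{pq}e_{pq}=2$. A ray along
$\bm n$ gains the phase $(\omega/2c)\int h_{pq}n_pn_q\,ds$ \cite{Chen}.
Consider the segment $\bm X+s\bm n$, $0\le s\le L$, that starts at a mirror
$\bm X$. Light leaving the mirror at time $t$ passes $s$ at $t+s/c$. Light
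arriving at time $t$ passed it at $t-s/c$. The outgoing minus the incoming
phase is therefore
\begin{equation}
-\frac{i\omega h}{c}\,e(\bm n,\bm n)
\int_0^L\sin(Ks)\,e^{iK\bm k\cdot(\bm X+s\bm n)}\,ds ,
\label{leg}
\end{equation}
where $e(\bm n,\bm n')=e_{pq}n_pn'_q$. On face $j$ the diagonals have the
directions $\bm v_j^\pm=(a\bm\tau_j\pm b\bm z)/L$. The two halves of the
diagonal $\bm v_j^-$ enter $\Phi$ with a plus sign, and those of $\bm v_j^+$
with a minus sign. Adding the twelve terms gives the response at all
frequencies,
\begin{equation}
\Phi=\frac{i\omega h}{c}\sum_{j}e^{iK\bm k\cdot\bm A_j}
\sum_\pm\pm\,e(\bm v_j^\pm,\bm v_j^\pm)\,J(\bm k\cdot\bm v_j^\pm),
\label{GW}
\end{equation}
where
\begin{equation}
\begin{split}
J(\mu)&=2\int_0^L\sin[K(L-s)]\cos(K\mu s)\,ds\\
&=\frac{2[\cos(KL\mu)-\cos KL]}{K(1-\mu^2)} .
\end{split}
\end{equation}

At low frequencies $J=KL^2+O(K^3)$, and the inner sum in Eq.~(\ref{GW}) is
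$4abK\,e(\bm\tau_j,\bm z)+O(K^3)$. We also have $\sum_j\bm\tau_j=0$ and
$\sum_j\bm\tau_j(\bm k\cdot\bm\rho_j)=\frac32\bm z\times\bm k$. Therefore
\begin{equation}
\begin{split}
\Phi&=-\frac{\omega}{c}K^2Vh\,e(\bm z\times\bm k,\bm z)+O(K^3)\\
&=\frac{\omega}{c}K^2Vh\,\sin^2\theta\,\sin2\psi+O(K^3).
\end{split}
\label{low}
\end{equation}
Here $\theta$ is the angle between $\bm k$ and $\bm z$, and $\psi$ is the
polarization angle measured from the meridian. The response is proportional to
$f^2$ and to the volume of the prism. The mean square of the angular factor
over directions and polarizations is $4/15$.

The only noise left in $Y$ within the model is shot noise. Each $y_j^\pm$ has
the independent single-sided spectral density $2\hbar\omega/P_{\rm out}$. By
Eq.~(\ref{io}), the equivalent noise in $\Phi$ is
\begin{equation}
S_\Phi=\frac{72\hbar\omega}{Pg^2},\qquad
g=\frac{Tr}{(1-r^3)\,|1-r^3e^{6iKL}|}.
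\end{equation}
Dividing by the mean square of $\Phi/h$ gives the sky-averaged strain noise for
$KL\ll1$,
\begin{equation}
S_h=\frac{270\,\hbar c^2}{\omega Pg^2K^4V^2}.
\label{Sh}
\end{equation}
Inside a sphere of radius $R$, where $R^2=4a^2/3+b^2$, the largest volume is
$V=R^3$. It is reached at $a=R/\sqrt2$ and $b=R/\sqrt3$.

For comparison, inscribe the octahedron in the same sphere. Its beamsplitters
are at $\pm R\bm z$. Its mirrors are at $R\bm m$, with weight $+1$ for
$\bm m=\pm\bm\xi$ and $-1$ for $\bm m=\pm\bm\eta$, where
$(\bm\xi,\bm\eta,\bm z)$ is a right-handed orthonormal frame. Apply
Eq.~(\ref{leg}) with $L=\sqrt2R$ and $\bm n=(-\bm m\pm\bm z)/\sqrt2$, and
subtract the two segments at each mirror. The terms of order $K$ cancel between
$\bm m$ and $-\bm m$. At order $K^2$ one mirror contributes
$\frac23(\omega/c)K^2R^3h\,[(e_{mm}+e_{zz})k_z-e_{mz}k_m]$. The total is
\begin{equation}
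\Phi_{\rm oct}=\frac83\,\frac\omega c K^2R^3h\,\tilde e_{\xi\eta}+O(K^3),
\end{equation}
where $\tilde e_{pq}=\epsilon_{pln}k_le_{nq}$ is the polarization tensor turned
by $45^\circ$ about $\bm k$. This is twice the low-frequency value quoted in
Refs.~\cite{Chen,Kokeyama}; the larger value is used here, which favors the
octahedron. The mean square of $\tilde e_{\xi\eta}$ is $1/5$. Give each of the
four MZIs the power $P/4$ and detect both of its outputs. Then
$S_\Phi=32\hbar\omega/P$ and
$S_h^{\rm oct}=45\hbar c^2/(2\omega PK^4R^6)$. For $T\ll1$ and $KL\ll1$ it
follows that
\begin{equation}
\sqrt{\frac{S_h^{\rm oct}}{S_h}}=\frac{g}{\sqrt{12}}
\simeq\frac{2}{9\sqrt3\,T}\,\frac{1}{\sqrt{1+(4KL/T)^2}} .
\label{gain}
\end{equation}
For $T=10^{-3}$ the gain within the bandwidth $\Omega<cT/4L$ approaches 128.
Above that bandwidth, and while $KL\ll1$, the strain noise $\sqrt{S_h}$ scales
as $1/f$, against $1/f^2$ for the octahedron. The gain comes from light stored
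in the ring, as in Ref.~\cite{TV}. The single-pass response remains
proportional to $f^2$.

It remains to show that the prism is minimal. A beam line that meets an optic
has one mirror image in it. Call the illuminated patch, together with this pair
of lines, a {\it spot}. Distinct spots on one optic have linearly independent
footprints unless they are specially shaped. An arbitrary deformation then
moves their averages (\ref{foot}) independently. Immunity that does not rely on
shaping must therefore hold for each spot separately. The prism has nine spots.
The octahedron has eight, one on each mirror and two on each beamsplitter.

The statement is as follows.
{\it Consider any finite network of lasers, photodetectors and thin specular
optics, with or without cavities. Let $K$ satisfy $\sin Kd\ne0$ for every
nonzero distance $d$ between two spots. Suppose that a linear combination of
the detected powers is insensitive, at this frequency, to the phase of every
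laser and to the displacement of every spot. If the beams whose phase affects
this combination do not all lie in one plane, then the network has at least
nine spots.}
Non-planar networks are the ones of interest, since planar DFIs are limited to
an $f^3$ response according to Ref.~\cite{Chen}.

To prove the statement, choose a coordinate $s$ on each beam line. Let
$w_\pm(s)$ be the response of the combination to a small phase modulation
applied at $s$ to the light that travels toward $\pm s$. Between spots,
$w_\pm\propto e^{\mp iKs}$, because moving the modulator only changes a delay.
Also, $w_\pm=0$ where there is no light, just after a laser, and just before a
detector or a dump. So $w_\pm$ can jump only at spots, and it vanishes at both
ends of every line.

Take a spot with two different lines $\ell$ and $\ell'$. Orient them so that
their positive directions are mirror images. Let $q_\ell^\pm$ be the value of
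$w_\pm$ just after the spot minus its value just before, along the direction of
travel. Modulating both incoming beams of one direction is the same as
modulating both outgoing beams. Hence
\begin{equation}
q_\ell^\pm+q_{\ell'}^\pm=0 .
\end{equation}
Now displace the spot by $\zeta$, and put $\beta=(\omega/c)\zeta\cos\alpha$.
This is the same as adding the phase $-\beta$ to each beam segment on the side
toward which the spot moves, and $+\beta$ to each segment on the other side.
The output changes by
\begin{equation}
\pm\beta\,(q_\ell^+-q_{\ell'}^+-q_\ell^-+q_{\ell'}^-)
=\pm2\beta\,(q_\ell^+-q_\ell^-).
\end{equation}
Immunity therefore requires $q_\ell^+=q_\ell^-$. So each spot carries one
number $q$, which is the jump in both directions on $\ell$, and the jump on
$\ell'$ is $-q$. At normal incidence the two lines coincide. The two conditions
then read $q^++q^-=0$ and $q^+-q^-=0$, so there is no jump. Call a spot
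{\it active} if $q\ne0$.

Let one line have its spots at $s_p$, with jumps $q_p$ on that line. The $s_p$
are distinct, since a line has only one mirror image at a given point. The
functions $w_\pm e^{\pm iKs}$ are constant between spots and vanish at both
ends. Hence
\begin{equation}
\sum_pq_p\,e^{iKs_p}=\sum_pq_p\,e^{-iKs_p}=0 .
\label{line}
\end{equation}
These equations have no solution with exactly one nonzero $q_p$. A solution
with exactly two would need $\sin K(s_1-s_2)=0$, which is excluded. A line
therefore has either at least three active spots, or none. In the second case
$w_\pm\equiv0$ on it.

Form a graph whose vertices are the lines with active spots and whose edges are
the active spots. Two lines cross at most once, so the graph is simple. Every
vertex has degree at least 3. Suppose that there are at most eight edges. Then
there are four or five vertices. Some vertex $\ell_0$ is joined to all the
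others: with four vertices this is immediate, and with five the degrees cannot
all be 3 because their sum is even. The remaining three or four vertices each
have at least two neighbors among themselves, so they form a connected graph.
If $\ell_1$ and $\ell_2$ are joined in it, then $\ell_0,\ell_1,\ell_2$ meet
pairwise at three distinct points. So $\ell_2$ lies in the plane of $\ell_0$
and $\ell_1$. By connectedness all the lines lie in one plane, contrary to the
assumption. This proves the statement. The prism attains the bound with six
lines, the face diagonals, each of which carries three spots.

Some noise lies outside the model. The cancellation requires equal segment
lengths, equal static optics and matched detector gains, as in earlier DFIs.
The errors in the round-trip matrix must also be small compared with $T$. No
tolerance study is made here, and no measured suppression is claimed.
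Polarization is not treated. The neglected crossing time of a spot of radius
$w_0$ leaves terms of relative order $Kw_0$, whereas the term (\ref{octres}) in
the octahedron is of order $KL_{\rm o}$.

Index fluctuations inside a thick beamsplitter substrate are not canceled. They
are reduced only by the factor $2|\sin KL|$, as in the octahedron, so the three
beamsplitters should be thin. No network covered by the statement above can
avoid this. A phase perturbation that acts equally on both directions couples
through $F=w_++w_-$. This function is continuous at the spots and obeys
$F''=-K^2F$ between them. If it vanished at every spot, it would vanish
everywhere, because $\sin Kd\ne0$. The gravitational-wave signal also couples
through $F$, and it would vanish too. So $F\ne0$ on both sides of some optic,
and hence in its substrate.

In summary, three MZIs closed into a ring on a triangular prism form a DFI for
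every deformation of thin optics, and for laser frequency and intensity noise.
The $f^2$ response is retained, and the shot-noise sensitivity exceeds that of
the octahedron by the factor in Eq.~(\ref{gain}). Nine beam spots are both
necessary and sufficient for this immunity in three dimensions.

\end{document}
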